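\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fin}{\hfill$\Box$\par\medskip}
\title{A Short Proof of the Coppens--Kato Bound\\ for Smooth Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Fix an algebraically closed field $k$ of any characteristic and a smooth
plane curve $C$ of degree $d$ over $k$. The largest dimension of a linear
system of given degree on $C$ was stated by Max Noether \cite{noether}.
Complete proofs are due to Ciliberto \cite{cil} and, for all integral plane
curves, to Hartshorne \cite{harts}. Coppens and Kato \cite{ck} asked what
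remains when the systems cut out in the evident way by plane curves are put
aside. Their terminology is as follows.

\medskip\noindent{\sc Definition}.
{\it Consider a complete base point free $g^r_n$ on $C$. It is very special
if both $r$ and $\dim|K_C-g^r_n|$ are positive. It is trivial if, for some
integer $m\ge0$ and some effective divisor $E$ of degree $md-n$,
$$
g^r_n=|mg^2_d-E|\qquad\mbox{and}\qquad r=\frac{m^2+3m}{2}-(md-n).
$$}

The purpose of this paper is to give a short proof of their main result.

\medskip\noindent{\sc Theorem} (Coppens--Kato).
{\it Suppose that a complete $g^r_n$ on $C$ is base point free, very special
and not trivial. If $x,\beta$ are the integers with
$r=\frac{(x+1)(x+2)}{2}-\beta$ and $0\le\beta\le x$, then $x\le d-6$ and
$$
n\ge n(r):=(d-3)(x+3)-\beta .
$$}

In \cite{ck} the inequality is stated for $x\ge1$; pencils ($x=0$) and the
restriction $x\le d-6$ are discussed separately. The proof given there
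transfers the system to an auxiliary plane curve. That curve is shown to be
irreducible by a result of Eisenbud on determinantal varieties \cite{eisen}.
Since it may be singular, the bound is then deduced from Hartshorne's form
of Noether's theorem for generalized divisors.

The proof in \S1 needs no auxiliary curve and no form of Noether's theorem.
It uses Riemann--Roch, Serre duality and the splitting of vector bundles on
$\Pb^1$. Projection from a point attaches $d$ integers to the system. If the
system is not trivial, each of $0,1,2$ occurs at least twice among them, and
the theorem follows by counting.

These integers are well known. They are a form of the numerical character of
Gruson and Peskine \cite{gp}, which Fabre \cite{fabre} has used to recover
Noether's theorem, and they are the splitting type studied by Larson and
Vemulapalli \cite{lv}. Part i) of Lemma \ref{lem:key} below is found in
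\cite{fabre} and \cite[Theorem 1.1]{lv}; compare also \cite{ep}. Part ii)
is akin to the results on Hilbert functions of decreasing type that come
from the work of Davis \cite{davis}, and Greco and Raciti \cite{gr} applied
Hilbert functions to base point free systems on plane curves. We prove both
parts directly. What we add is the observation that the three values
$0,1,2$ detect triviality and yield the bound. For another approach to
special divisors on $C$, through the base point free pencil trick, see
Homma and Ohbuchi \cite{ho}.

The proof of the theorem is complete at the end of \S1. The other two
sections concern sharpness. For $1\le x\le d-6$, Coppens and Kato showed
that $n(r)$ is attained on every $C$ in characteristic zero, and on some $C$
in positive characteristic. We keep their construction, but replace their
use of Carnot's theorem and monodromy by a dimension count. This shows that
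$n(r)$ is attained on every $C$ in every characteristic.

\medskip\noindent{\sc Some Notations}

\smallskip
Put $\binom u2=u(u-1)/2$ for every integer $u$. The genus of $C$ is
$g=\binom{d-1}2$ and its canonical bundle is $\cO_C(d-3)$. For a line bundle
$L$ on $C$ we put $L(j)=L\otimes\cO_C(j)$. The space of forms of degree $j$
in $S=k[X,Y,Z]$ is $S_j$, and $G.C$ is the divisor cut on $C$ by a form $G$.
Coordinates are chosen with $(0:0:1)\notin C$, so that
$\pi=(X:Y):C\to\Pb^1$ is finite and flat of degree $d$.

\section{The lower bound for the degree}

Let $g^r_n=|L|$, with $r=\binom{x+2}2-\beta$ and $0\le\beta\le x$. We first
restate the problem by means of the Riemann--Roch formula $r=n-g+h^1(L)$ and
the identity $\binom{d-1-m}2=g-md+\frac{m^2+3m}2$. The numerical condition
in the definition of a trivial system becomes
\begin{equation}
h^1(L)=\binom{d-1-m}2 .
\label{eq:triv}
\end{equation}
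The same identity with $m=x+3$ gives
\begin{equation}
n-n(r)=1+\binom{d-x-4}2-h^1(L).
\label{eq:diff}
\end{equation}

\begin{thm}
If $|L|$ is base point free, very special and not trivial, then $x\le d-6$
and $n\ge n(r)$.
\label{thm:main}
\end{thm}

\begin{rem}
{\rm By Grothendieck's theorem, a vector bundle on $\Pb^1$ is a direct sum
of line bundles whose degrees are unique up to order (see \cite{hm} for a
proof over any field). Thus
$$
\pi_*L\cong\cO(-t_1)\oplus\cdots\oplus\cO(-t_d),\qquad t_1\le\cdots\le t_d .
$$
By the projection formula, $\bigoplus_jH^0(L(j))$ is a free $k[X,Y]$-module
with a basis $s_1,\dots,s_d$, where $s_i\in H^0(L(t_i))$, and
\begin{equation}
h^0(L)=\sum_i\max(1-t_i,0),\qquad h^1(L(j))=\sum_i\max(t_i-1-j,0).
\label{eq:h}
\end{equation}}
\end{rem}

\noindent{\it Proof of Theorem\/} \ref{thm:main}.
Let $a$ be the number of terms $t_i\le0$ and $b$ the number of terms
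$t_i\ge2$. Both are positive, because $h^0(L)$ and $h^1(L)$ are. By Lemma
\ref{lem:key} i) below, the sequence $(t_i)$ skips no integer, so it takes
each of the values $0,1,2$.

Suppose one of these three values is taken only once. By Lemma
\ref{lem:key} ii), the last $b$ terms are $2,3,\dots,b+1$. Then
\eqref{eq:h} gives $h^1(L(b-1))=1$ and $h^1(L)=\binom{b+1}2$. Put
$m=d-2-b$. By Serre duality, the first equality gives $L\cong\cO_C(m)(-E)$
with $E$ effective, and $m\ge0$ because $md=n+\deg E$. The second equality
is \eqref{eq:triv}. So $|L|$ is trivial, contrary to the hypothesis.

Hence each of $0,1,2$ is taken at least twice. In particular $b\ge2$ and
$a+b\le d-2$. The sums \eqref{eq:h} for $h^0(L)$ and $h^1(L)$ have $a$ and
$b$ positive terms, respectively. In increasing order, these terms begin
with $1,1$ and rise by at most $1$ at each step. Therefore
$$
h^0(L)\le1+\binom a2,\qquad h^1(L)\le1+\binom b2 .
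$$
Since $\beta\le x$, we have $r>\binom{x+1}2$, so the first inequality forces
$a\ge x+2$. Thus $2\le b\le d-x-4$, and $x\le d-6$. The second inequality
and \eqref{eq:diff} now give $n\ge n(r)$.
\fin

It remains to prove the lemma.

\begin{lem}
{\rm i)} One has $t_{i+1}\le t_i+1$ for all $i<d$.

{\rm ii)} If $|L|$ is base point free and a value $t_i\ge0$ occurs only once
in the sequence, then $t_{i+j}=t_i+j$ for $0\le j\le d-i$.
\label{lem:key}
\end{lem}

\noindent{\it Proof\/}.
For $p\in\Pb^1$, choose a linear form $\ell(X,Y)$ with $\ell(p)\ne0$ and put
$z=Z/\ell$. The fibre $H=\pi^{-1}(p)$ is a subscheme of length $d$ of an
affine line with coordinate $z$, so its ring is $k[z]/(f)$ for some $f$. The
space $V=H^0(L|_H)$ is a free module of rank one over this ring. As a proper
ideal lies in a maximal ideal, we have:

\smallskip
$(*)$ {\it A subspace of $V$ that is stable under $z$, and whose elements
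have no common zero on $H$, is equal to $V$.}

\smallskip
The space $V$ is also the fibre of $\pi_*L$ at $p$, so it has the basis
$v_j=(s_j/\ell^{t_j})|_H$. Put $V_i=\langle v_1,\dots,v_i\rangle$ and
$V_0=0$. Expanding $Zs_j$, which has degree $t_j+1$, in the basis
$s_1,\dots,s_d$ shows that
\begin{equation}
zv_j\in\langle v_\nu:t_\nu\le t_j+1\rangle .
\label{eq:z}
\end{equation}

i) Choose $p$ so that $s_1$ has no zero on $H$. If $t_{i+1}>t_i+1$, then
$V_i$ is stable under $z$ by \eqref{eq:z}. So $V_i=V$ by $(*)$, which is
impossible for $i<d$.

ii) We may assume $i<d$. Let $p$ be arbitrary. For $j<i$ we have
$t_j+1\le t_i<t_{i+1}$, so $zV_{i-1}\subset V_i$ by \eqref{eq:z}. Hence the
increasing sequence of subspaces
$$
U_j=V_{i-1}+\langle v_i,zv_i,\dots,z^jv_i\rangle\qquad(j\ge0)
$$
satisfies $zU_j\subset U_{j+1}$. Since $t_{i+1}>0$, the space $U_0=V_i$
contains the restrictions of all global sections of $L$, and these have no
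common zero. By $(*)$, the $U_j$ grow strictly until they reach $V$. Thus
$U_{d-i}=V$.

This says that the $d$ sections $s_1,\dots,s_i,Zs_i,\dots,Z^{d-i}s_i$ give
a basis of every fibre of $\pi_*L$. They therefore split $\pi_*L$, with the
integers $t_1,\dots,t_i,t_i+1,\dots,t_i+d-i$ in place of $t_1,\dots,t_d$.
The uniqueness of these integers proves ii).
\fin

\section{Complete intersections with a cubic}

The extremal systems of \cite{ck} come from complete intersections of type
$(3,x+3)$ lying on $C$. For a general complex plane curve, the existence of
complete intersections of given type is settled in \cite{ccg}; see also
\cite{cm}. We need a statement valid for every curve over $k$.

\begin{prop}
Let $4\le m<d$. Every $F\in S_d$ can be written as $F=AG+B\Gamma$ with
$G\in S_3$, $\Gamma\in S_m$, $A\in S_{d-3}$ and $B\in S_{d-m}$.
\label{prop:ci}
\end{prop}

\noindent{\it Proof\/}.
The products of a linear and a quadratic form make up a closed subset of
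dimension at most $2+5=7$ in the $\Pb^9$ of cubics. So there is a pencil
$\Lambda\cong\Pb^1$ all of whose members are irreducible forms. For $j\ge1$,
the spaces $(S/(G))_j$ with $G\in\Lambda$ are the fibres of a vector bundle
$Q_j$ of rank $3j$ on $\Lambda$. Each ring $S/(G)$ is a domain, so
multiplication defines a morphism between the associated bundles of lines,
$$
\mu:\Pb(Q_m)\times_\Lambda\Pb(Q_{d-m})\longrightarrow\Pb(Q_d).
$$
Its image is closed and irreducible. Over each $G$ the morphism $\mu$ is
finite, because it pulls $\cO(1)$ back to the ample bundle $\cO(1,1)$ (this
is the usual argument for Hopf's lemma on bilinear maps). So its image over
$G$ has dimension $(3m-1)+(3(d-m)-1)=3d-2$, and is a hypersurface in
$\Pb^{3d-1}$.

Take the cone in $Q_d$ over the image of $\mu$, and let $\Sigma$ be its
inverse image under the surjection of vector bundles
$\Lambda\times S_d\to Q_d$. Then $\Sigma$ is closed and irreducible. Its
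fibre $\Sigma_G$ is a hypersurface in $S_d$, and consists of the forms
$AG+B\Gamma$ with the given $G$. As $\Lambda$ is complete, the projection
$T=\bigcup_G\Sigma_G$ of $\Sigma$ to $S_d$ is closed and irreducible. We
must show that $T=S_d$.

If not, then $T=\Sigma_G$ for every $G\in\Lambda$. So $T$ is stable under
adding multiples of any member of $\Lambda$. Let $G_0,G_1$ span $\Lambda$,
and let $\lambda$ be a linear form vanishing at none of their common zeros.
Then
$$
T\supset\lambda^{d-m}S_m+G_0S_{d-3}+G_1S_{d-3}.
$$
The ring $S/(\lambda,G_0,G_1)$ is the quotient of a polynomial ring in two
variables by two coprime cubics, so it is zero in degrees $j\ge5$. That is,
$S_j=\lambda S_{j-1}+G_0S_{j-3}+G_1S_{j-3}$ for $j\ge5$. Applying this for
$j=d,d-1,\dots,m+1$ gives $T=S_d$, a contradiction.
\fin

\section{Sharpness in every characteristic}

The linear system used below is that of \cite[Proposition 3.1]{ck}. The
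curve of degree $x+3$, which is assumed smooth there, is arbitrary here.

\begin{thm}
Let $1\le x\le d-6$, $0\le\beta\le x$ and $r=\binom{x+2}2-\beta$. Every
smooth plane curve $C$ of degree $d$ over $k$ carries a complete
$g^r_{n(r)}$ that is base point free, very special and not trivial.
\end{thm}

\noindent{\it Proof\/}.
Put $m=x+3$ and write the equation of $C$ as $F=AG+B\Gamma$, by Proposition
\ref{prop:ci}. Since $F$ is irreducible, $G$ and $\Gamma$ are non-zero and
coprime. The scheme $W$ defined by $G=\Gamma=0$ has length $3m$ and lies on
$C$. As a divisor on $C$, it is the greatest common divisor of $G.C$ and
$\Gamma.C$. Thus
$$
G.C=W+D_1,\qquad\Gamma.C=W+D_2,
$$
where $D_1$ and $D_2$ are effective with disjoint supports, and
$\deg D_2=m(d-3)\ge\beta$. Choose an effective divisor $E\le D_2$ of degree
$\beta$. The line bundle $L=\cO_C(m)(-W-E)$ has degree $n(r)$.

\smallskip
i) $\dim|L|=r$.

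For an effective divisor $E'$ of degree at most $x$, the bundle
$\cO_C(x)(-E')$ is base point free, being a tensor product of the base point
free bundles $\cO_C(1)(-P)$ and $\cO_C(1)$. Recall that $H^0(\cO_C(j))=S_j$
for $j<d$. Subtracting the points of $E$ one at a time, we find that
$N=\cO_C(x)(-E)$ is base point free with $h^0(N)=\binom{x+2}2-\beta=r$.

The complete intersection ideal $(G,\Gamma)$ is saturated, so the forms of
degree $m$ vanishing on $W$ are the $c\Gamma+G\Phi$ with $c\in k$ and
$\Phi\in S_x$. Since $E\le D_2$ is disjoint from $D_1$, such a form vanishes
on $W+E$ exactly when $\Phi$ vanishes on $E$. Hence
$H^0(L)=k\Gamma\oplus G\cdot H^0(N)$, which has dimension $r+1$.

\smallskip
ii) $|L|$ has no base point.

It contains $D_2-E$ and $D_1+|N|$, so a base point would lie on both $D_2$
and $D_1$.

\smallskip
iii) $|L|$ is very special and not trivial.

Put $b=d-x-4\ge2$. By \eqref{eq:diff}, $h^1(L)=1+\binom b2\ge2$, so $|L|$ is
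very special. This number lies strictly between $\binom b2$ and
$\binom{b+1}2$, so it is not of the form $\binom u2$ for any integer $u$.
By \eqref{eq:triv}, $|L|$ is not trivial.
\fin

\end{document}
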